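# Green function rigidity for GJMS operators: all orders in odd dimensions, and the critical case in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Shi conjectured that a closed hypersurface of $\mathbb R^{n+1}$ is a round sphere if, for a single pole, the Green function of a GJMS operator $P_{2k}$ is the same function of the Euclidean distance as on the sphere. We prove this for every $k$ in every odd dimension $n\ge3$, and for the critical Paneitz operator in dimension four. We use no positivity assumption and no positive mass theorem. We also prove the fractional version for orders $2\gamma\in(0,2)$ in all dimensions $n\geq 3$. The main tool is a unique continuation theorem for the degenerate equation $Q_{2k}=0$ on hypersurfaces.

## 1. Introduction

Throughout, $M^n\subset\mathbb R^{n+1}$, $n\ge3$, is a smooth, closed, connected, embedded hypersurface with induced metric $g$ and position vector $X$. The GJMS operator $P_{2k}$ [GJMS] is defined for all $k\ge1$ if $n$ is odd, and for $2k\le n$ if $n$ is even.

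On a round sphere, the Green function of $P_{2k}$ with pole $o$ is $c_{n,k}|X-o|^{2k-n}$ if $2k\ne n$. If $2k=n$, it is $-\frac{2}{(n-1)!|\mathbb S^n|}\log|X-o|+\text{const}$.

**Conjecture** (Chen–Shi [CS]). *If the Green function of $P_{2k}$ on $M$ has this form for one point $o\in M$, then $M$ is a round sphere.*

We call $o$ a **chordal pole** of $P_{2k}$ if, on $M\setminus\{o\}$,
$$P_{2k}|X-o|^{2k-n}=0\quad(2k\ne n),\qquad P_n\log|X-o|=\frac{(n-1)!\,|\mathbb S^n|}{2\operatorname{Vol}M}\quad(2k=n).$$
The hypothesis of the conjecture implies that $o$ is a chordal pole.

### Previous results

- For $k=1$ the conjecture is known. It is due to Chen–Shi [CS] for $n=3,4,5$, to Chen–Gan–Shi [CGS] for all $n\ge3$, and to Lai–Zhang [LZ] for surfaces.
- For $k=2$, Chen–Gan–Shi [CGS] proved it for $n\ge5$, $n\notin\{10,14,18,\dots\}$, under the extra assumption that the Yamabe constant is positive. They left $n=3$ and $n=4$ open.
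- For $k\le2$, rigidity holds if every point is a chordal pole [CS].

To our knowledge, no case with $k\ge3$ was known, nor any case of the fractional version proposed in [CS]. The known one-pole proofs for $n\ge3$ rest on positive mass theorems of orders two and four. Already at order six, the expected positivity of the Green function fails [GLW].

### New results

**Theorem A.** *Let $n$ be odd and $k\geq1$ arbitrary, or let $n=4$ and $k\in\{1,2\}$. If $P_{2k}$ has a chordal pole, then $M$ is a round sphere.*

With [LZ], this settles the conjecture in dimensions $2,3,4,5$ and in all higher odd dimensions. In particular, it settles the whole range $2k>n$.

The odd-dimensional case rests on the following result, which replaces the rigidity part of the positive mass theorem. For $2k\ne n$ put $Q_{2k}=(\frac n2-k)^{-1}P_{2k}1$.

**Theorem B.** *Let $P_{2k}$ be defined and $2k\neq n$. Let $\Sigma^n\subset\mathbb R^{n+1}$ be a connected, properly embedded smooth hypersurface with $Q_{2k}=0$. Suppose $\Sigma$ contains the graph of a function $F$ over the exterior of a ball in $\mathbb R^n$, with*
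$$D^j\nabla F=O(|y|^{-\tau-j})\quad(0\le j\le 4k+2n)\qquad\text{for some }\tau>\tfrac{n-2}2 .$$
*Then $\Sigma$ is a hyperplane.*

For $k=1$, the Schwarzschild hypersurface shows that $\tau=\frac{n-2}2$ is not allowed.

**Theorem C.** *Let $0<\gamma<1$. Let $(M,[g])$ be the conformal infinity of a Poincaré–Einstein manifold $(N,g_+)$ with $\lambda_1(-\Delta_{g_+})>\frac{n^2}4-\gamma^2$. Suppose the fractional GJMS operator $P_{2\gamma}$ is invertible, and its Green function with one pole $o$ is $c_{n,\gamma}|X-o|^{2\gamma-n}$, as on the sphere. Then $M$ is a round sphere.*

The spectral assumption is the usual one. It holds, for example, when the Yamabe constant is nonnegative [Le].

We do **not** settle the one-pole conjecture for even $n\ge6$ and $k\ge2$. There we prove the following.

**Theorem D.** *Let $n$ be even and $2k\le n$.*

1. *Every chordal pole is umbilic. Hence $M$ is round if its chordal poles are dense.*
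2. *If $n\ge6k$ and there are two chordal poles, then $M$ is round.*

## 2. Unique continuation: proof of Theorem B

Let $2k\ne n$. The invariant $Q_{2k}$ is a linear combination of complete contractions of the curvature tensor and its covariant derivatives, of weight $2k$ [FG]. It has the form
$$Q_{2k}=\tfrac1{2(n-1)}(-\Delta)^{k-1}R+\text{terms at least quadratic in the curvature}.$$
Indeed, by the Bianchi identities the linear term is a multiple of $\Delta^{k-1}R$. Its coefficient is found by linearizing conformal covariance at the flat metric.

Thus $Q_{2k}(\delta+h)$ is a smooth function of the $2k$-jet of $h$. Its linear part is a nonzero multiple of $\Delta^{k-1}(\partial_i\partial_jh_{ij}-\Delta h_{ii})$. For the graph of $F$ we have $h=dF\otimes dF$, and
$$\partial_i\partial_j(F_iF_j)-\Delta|\nabla F|^2=(\Delta F)^2-|D^2F|^2=:S(F).$$

Write $r=|y|$ and $[u]_j=\sum_{i\le j}r^i|D^iu|$. Taylor's theorem at $r=1$, followed by scaling, shows that a graph with $Q_{2k}=0$ satisfies
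$$|\Delta^{k-1}S(F)|\le Cr^{-2k}[\nabla F]_{2k}^4\qquad\text{wherever }[\nabla F]_{2k}\le1.\tag{2.1}$$

The left side is quadratic in $F$, so the equation has zero linearization at a hyperplane. We use a positivity property of spherical means instead. The divergence structure behind it goes back to Reilly [Re]. A bar denotes the mean over $\{|y|=r\}$.

**Lemma 2.1.** *Let $e_1=\overline{F_r^2}$ and $e_2=\overline{|\nabla F|^2-F_r^2}$. Then*
$$\overline{S(F)}=r^{1-n}(r^{n-2}E)',\qquad E:=(n-1)e_1-(re_2)'.\tag{2.2}$$

*Proof.* For a radial test function $w$,
$$\begin{aligned}\int S(F)\,w&=\int \big(D^2w(\nabla F,\nabla F)-|\nabla F|^2\Delta w\big)\\&=-|\mathbb S^{n-1}|\int\Big[(n-1)\frac{w'}re_1+\Big(w''+(n-2)\frac{w'}r\Big)e_2\Big]r^{n-1}dr\\&=-|\mathbb S^{n-1}|\int w'\,r^{n-2}E\,dr.\qquad\square\end{aligned}$$

Fix $\tau>\frac{n-2}2$. Put $L=4k+2n$ and $\|u\|_j=\sup_{r\ge1}r^\tau[u]_j$.

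**Proposition 2.2.** *There is $\delta_0=\delta_0(n,k,\tau)\in(0,1)$ with the following property. If the graph of $F\in C^\infty(\{r\ge1\})$ has $Q_{2k}=0$ and $\|\nabla F\|_L\le\delta_0$, then $F$ is constant.*

*Proof.* Let $\varepsilon=\|\nabla F\|_{2k}$ and $s_i=\Delta^i\overline{S(F)}$. We claim that
$$|s_i|\le C\varepsilon^4r^{-2\tau-2-2i}\qquad(0\le i\le k-1).$$
For $i=k-1$ this follows from (2.1), since $\Delta$ commutes with spherical means. For $i<k-1$ we have $(r^{n-1}s_i')'=r^{n-1}s_{i+1}$. Both $s_i$ and $r^{n-1}s_i'=O(r^{n-4-2\tau-2i})$ tend to zero at infinity. Integrating twice from infinity gives the claim by downward induction.

Next, $r^{n-2}E=O(r^{n-2-2\tau})\to0$, so (2.2) gives $|E|\le C\varepsilon^4r^{-2\tau}$. Since $2\tau>1$, one more integration gives
$$(n-1)\int_r^\infty e_1+re_2(r)=\int_r^\infty E\le C\varepsilon^4r^{1-2\tau}.$$
Both terms on the left are nonnegative. Hence, for every $R\ge1$, the function $v_R(y)=R^\tau(\nabla F)(Ry)$ on the annulus $\{1<|y|<2\}$ satisfies $\|v_R\|_{L^2}\le C\varepsilon^2$.

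Sobolev embedding and interpolation on this fixed annulus give
$$\|v_R\|_{C^{2k}}\le C\|v_R\|_{H^{2k+n}}\le C\|v_R\|_{L^2}^{1/2}\|v_R\|_{H^{L}}^{1/2}\le C\varepsilon\delta_0^{1/2}.$$
Taking the supremum over $R$ yields $\varepsilon\le C\delta_0^{1/2}\varepsilon$. So $\varepsilon=0$ if $\delta_0$ is small. $\square$

**Proof of Theorem B.** Let $F_R(y)=F(Ry)/R$. Then $\|\nabla F_R\|_L=O(R^{-\tau})$, so $F$ is constant near infinity by Proposition 2.2. Translate so that the constant is $0$, and set
$$R_0=\inf\{R>0:\{|y|\ge R\}\times\{0\}\subset\Sigma\}.$$

Suppose $R_0>0$. Since $\Sigma$ is closed, it contains $\{|y|=R_0\}\times\{0\}$, and its tangent planes there are horizontal. So $\Sigma$ contains the graph of a smooth function $F$ over $\{|y|\ge R_1\}$ for some $R_1<R_0$, with $F=0$ for $|y|\geq R_0$. By smoothness, $\|\nabla F_R\|_L\to0$ as $R\uparrow R_0$. Proposition 2.2 then contradicts the definition of $R_0$.

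Thus $\Sigma$ contains a hyperplane. Being connected, it equals that hyperplane. $\square$

## 3. Inversion, and the odd-dimensional case

Put $o=0$, with $T_0M$ horizontal. Let $\rho=|X|^2$ and $\iota(X)=X/\rho$. As in [CS], consider the connected, properly embedded hypersurface
$$\Sigma=\iota(M\setminus\{0\}).$$
Its induced metric is $\hat g=\rho^{-2}g$. If $\Sigma$ is a hyperplane, then $M$ is a round sphere.

For $2k\ne n$, conformal covariance gives $P^{\hat g}_{2k}1=\rho^{n/2+k}P^g_{2k}\rho^{k-n/2}$. So $0$ is a chordal pole exactly when $\Sigma$ has $Q_{2k}=0$.

Near $0$, $M$ is the graph of a function $f(x)=O(|x|^2)$. Conjugating a vertical translation by $\iota$ gives a Möbius map fixing $0$, which changes $f$ by $t|x|^2+O(|x|^3)$. After a vertical translation, the end of $\Sigma$ is therefore the inversion of the graph of a smooth $f=O(|x|^2)$ with $\Delta f(0)=0$.

Let $m\in\{2,3,\dots,\infty\}$ be the vanishing order of this $f$. If $m<\infty$, let $f_m$ be its leading Taylor term. The end of $\Sigma$ is then a graph
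$$F=F_0+O(r^{1-m}),\qquad F_0(y)=|y|^{2-2m}f_m(y),\tag{3.1}$$
with the corresponding estimates for all derivatives. To see this, apply $\iota$ on a fixed annulus to the graph of $f(\lambda x)/\lambda=\lambda^{m-1}f_m+O(\lambda^m)$, and let $\lambda\to0$. If $m=\infty$, then $F$ and all its derivatives decay faster than every power of $r$.

The next statement extends to all $k$ the leading-term analysis of [CGS].

**Proposition 3.1.** *Let $2k\neq n$ and let $0$ be a chordal pole. Then either $M$ is round, or*
$$m=\tfrac n2-i\quad\text{for some }i\in\{0,\dots,k-1\},\qquad\text{and}\qquad\Delta^{k-1}S(F_0)=0.\tag{3.2}$$

*Proof.* If $m=\infty$, Theorem B shows that $\Sigma$ is a hyperplane. Let $m<\infty$. Inserting (3.1) in (2.1) and keeping the terms of order $r^{2-2m-2k}$ gives $\Delta^{k-1}S(F_0)=0$.

The function $F_0$ is homogeneous of degree $2-m$. It is not constant; for $m=2$ this is because $f_2$ is harmonic. Apply Lemma 2.1 to $F_0$. Then $E=E(1)r^{2-2m}$, where
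$$E(1)=(n-1)e_1(1)+(2m-3)e_2(1)>0.$$
Hence $\overline{S(F_0)}=(n-2m)E(1)r^{-2m}$. Since $\Delta r^{-2j}=2j(2j+2-n)r^{-2j-2}$, the equation $\Delta^{k-1}\overline{S(F_0)}=0$ forces
$$\prod_{i=0}^{k-1}(n-2m-2i)=0.\qquad\square$$

Since $m$ is an integer, (3.2) is impossible for odd $n$. **This proves Theorem A for odd $n$.**

For the other theorems we need some notation on $M$. Let $\nu$ be a unit normal, $A=-d\nu$, $H=\operatorname{tr}A$ and $\eta=\langle X,\nu\rangle$. Then
$$|\nabla\rho|^2=4\rho-4\eta^2,\qquad\nabla^2\rho=2g+2\eta A,\qquad d\eta=-\tfrac12A(\nabla\rho,\cdot).\tag{3.3}$$
On $M\setminus\{0\}$ define
$$\kappa=-2\eta/\rho,\qquad B=A-\kappa g,\qquad Z=(\operatorname{tr}B)^2-|B|^2.$$
As $X\to0$ in a unit tangent direction $v$, we have $\kappa\to A_0(v,v)$. The shape operator of $\Sigma$ is $\pm\rho B$, so $R_{\hat g}=\rho^2Z$.

**Lemma 3.2.** *If $R_{\hat g}\le0$, then $M$ is round.*

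*Proof.* Let $\lambda_1\le\dots\le\lambda_n$ be the principal curvatures at $0$. Approaching $0$ in the first principal direction gives $\sum_{i<j}(\lambda_i-\lambda_1)(\lambda_j-\lambda_1)\le0$. Hence $\lambda_1=\dots=\lambda_{n-1}$. The last principal direction similarly gives $\lambda_2=\dots=\lambda_n$.

So $0$ is umbilic and $m\ge3$. By (3.1), the height $z$ on the translated $\Sigma$ tends to $0$ at infinity. Suppose $z\not\equiv0$. After a reflection, $z$ takes a negative value. For $R$ large and then $\varepsilon>0$ small, $z-\varepsilon|y|^2$ has an interior minimum on $\Sigma\cap\{|y|\le R\}$. At that point $\Sigma$ touches a paraboloid from its convex side. So its second fundamental form is definite and $R_{\hat g}>0$, a contradiction. $\square$

This gives an elementary proof of the known case $k=1$ for all $n\ge3$.

## 4. Even dimensions: proof of Theorem D

Let $I$ be the ideal generated by $\rho$ in the ring of smooth germs at $0\in M$. By Borel's lemma, and because a function vanishing to infinite order stays smooth after division by $\rho$, membership in $I$ depends only on the Taylor series.

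The ring $\mathbb R[[x_1,\dots,x_n]]$ is factorial. The series of $\rho$ is irreducible in it, since its lowest term $|x|^2$ is irreducible. Thus **$I$ is prime**.

**Lemma 4.1.** *Let $n$ be even and let $0$ be a chordal pole. Then $\kappa$ extends smoothly across $0$, and $B(0)=0$.*

*Proof.* Let $\phi(\rho)=\rho^{k-n/2}$ if $2k<n$, and $\phi(\rho)=\log\rho$ if $2k=n$. The chain rule gives
$$P_{2k}\phi(\rho)=(-1)^k\phi^{(2k)}(\rho)|\nabla\rho|^{2k}+\sum_{j<2k}\phi^{(j)}(\rho)\,b_j.$$
Here the $b_j$ are smooth across $0$, and $b_0=0$ if $2k=n$. The left side is constant.

Multiplying by $\rho^{k+n/2}$ shows that $|\nabla\rho|^{2k}\in I$. By (3.3) and primality, $\eta\in I$. So $\kappa$ is smooth, and $A_0(v,v)=\kappa(0)$ for every unit vector $v$. $\square$

This proves Theorem D(1).

**Proof of Theorem D(2).** Let $0$ and $o'$ be chordal poles, and suppose $M$ is not round. By (3.2) and $n\ge6k$, we have $2k<m\le n/2$.

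Write $f_m=|x|^{2d}q$, where $q$ has degree $l=m-2d$ and is not divisible by $|x|^2$. Put $b=m-1-d>0$. Differentiating $F_0=q|y|^{-2b}$ gives, as in [CGS, §2],
$$|y|^{4b+4}S(F_0)=4b\big[b(n-1)(n-4d)+2dl\big]q^2+|y|^2\cdot(\text{polynomial}).$$

Suppose $l>0$. The coefficient of $q^2$ is positive, since $n-4d\ge2l$. So $S(F_0)$ has a nonzero component $r^{-2m}Y$, with $Y$ a spherical harmonic of degree $2l$. Now
$$\Delta(r^{-t}Y)=(t+2l)(t+2-n-2l)r^{-t-2}Y.$$
Thus $\Delta^{k-1}S(F_0)=0$ forces $l\le m+k-1-\frac n2$. By (3.2), this bound also holds when $l=0$. Since $k\le n/6$ and $m\le n/2$, it implies $l\le n/6$ and $l\le m/3$.

Now invert $M$ about $o'$. Near the image of $0$ we obtain a Möbius image of the graph of $f$, and it has $Q_{2k}=0$. Since $m>2k$, it has the same $2k$-jet there as the image of the horizontal hyperplane. By the Gauss equation, $Q_{2k}$ depends only on that jet. Spheres have $Q_{2k}>0$, so the image of the hyperplane is again a hyperplane.

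Our hypersurface is therefore a graph whose leading term is $f_m$, up to a similarity. Letting $r\to0$ in (2.1) gives $\Delta^{k-1}S(f_m)=0$.

On the unit sphere, $f_m$ contains only harmonics of degree at most $l$. So the quantity $E$ of Lemma 2.1, for the function $f_m$, satisfies
$$E(1)\ge\big[(n-1)m^2-(2m-1)\,l(l+n-2)\big]\overline{f_m^2}\ge m^2\big[n-1-\tfrac23(\tfrac{7n}6-2)\big]\overline{f_m^2}>0.$$
Hence $\overline{S(f_m)}$ is a positive multiple of $r^{2m-4}$. This is not annihilated by $\Delta^{k-1}$, because $m-2\ge k-1$. We have reached a contradiction. $\square$

## 5. The Paneitz operator in dimension four

Let $n=4$, $P=P_4$ and $\sigma=\log|X|$. We assume
$$P\sigma=c:=8\pi^2/\operatorname{Vol}M\qquad\text{on }M\setminus\{0\}.\tag{5.1}$$
Recall that
$$P=\Delta^2-\operatorname{div}\big((\tfrac23Rg-2\mathrm{Ric})\nabla\,\cdot\,\big),\qquad Q=\tfrac16(-\Delta R+R^2-3|\mathrm{Ric}|^2),$$
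and that $e^{4\omega}Q_{e^{2\omega}g}=Q_g+P\omega$.

We show that smoothness at the pole forces rotational symmetry near it. A monotonicity formula then gives the global result.

### 5.1. A unique continuation lemma

**Lemma 5.1.** *Let $g$ be a smooth metric near $0\in\mathbb R^n$. Let $v$ be smooth, vanish to infinite order at $0$, and satisfy*
$$|\Delta_g^2v|\le C_0\sum_{l=0}^3|x|^{l-3}|D^lv|.$$
*Then $v=0$ near $0$.*

*Proof.* After a linear change of variables and a dilation, $g$ is as close to Euclidean on $B_1$ as we wish, and $C_0$ is as small as we wish. The constants below are uniform under further dilation.

We use the Carleman estimate of Escauriaza and Vessella, in the form of the main theorem of [NRT]. There is a weight $w$ comparable to $|x|$, with $|Dw|\le C$, for which the following holds. Put $N_j(u)=\int w^{j-2\tau}|u|^2$. Then, for all large $\tau$ and all $u\in C_c^\infty(B_1\setminus\{0\})$,
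$$\tau N_1(Du)+\tau^3N_{-1}(u)\le CN_2(\Delta_gu).$$
Integration by parts gives $N_3(D^2u)\le CN_3(\Delta_gu)+C\tau^2N_1(Du)$. Shifting $\tau$, we obtain for each fixed $j$
$$\tau^{-1}N_{j+1}(D^2u)+\tau N_{j-1}(Du)+\tau^3N_{j-3}(u)\le CN_j(\Delta_gu).$$

We iterate this estimate, as in [MRV]. Apply it to $\Delta_gu$ with $j=3$, to $u$ with $j=0$, and to $\partial_iu$ with $j=2$:
$$\begin{aligned}\tau N_2(D\Delta_gu)+\tau^3N_0(\Delta_gu)&\le CN_3(\Delta_g^2u),\\ \tau^2N_1(D^2u)+\tau^4N_{-1}(Du)+\tau^6N_{-3}(u)&\le C\tau^3N_0(\Delta_gu),\\ N_3(D^3u)&\le C\tau\big(N_2(D\Delta_gu)+N_2(D^2u)+N_2(Du)\big).\end{aligned}$$
Together these give $\sum_{l\le3}N_{2l-3}(D^lu)\le CN_3(\Delta_g^2u)$.

Since $v$ vanishes to infinite order, we may take $u=\chi v$, where $\chi\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. For small $C_0$, the part of the right side over $B_{1/2}$ is absorbed by the left side. Letting $\tau\to\infty$ gives $v=0$ wherever $w<\inf_{B_1\setminus B_{1/2}}w$. $\square$

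### 5.2. The structure at the pole

By Lemma 4.1, $\kappa$, $B$ and $Z$ are smooth. Let $\mathcal D$ denote covariant differentiation along $\nabla\rho$. It preserves $I$, and it multiplies a lowest Taylor term of degree $l$ by $2l$. We write $\equiv$ for congruence modulo $I$.

**Lemma 5.2.** *We have $\kappa\equiv\kappa(0)$, $B=O(|X|^2)$ and $\kappa(0)\ne0$.*

*Proof.* By (5.1), $\rho^{-4}Q_{\hat g}=Q_g-2c$, which is smooth. By the Gauss equation, $\rho^{-4}(R_{\hat g}^2-3|\mathrm{Ric}_{\hat g}|^2)$ is a quartic polynomial in $B$. So the function
$$\rho^{-4}\Delta_{\hat g}R_{\hat g}=\operatorname{div}\Big(\nabla Z+\frac{2Z\nabla\rho}\rho\Big)=\Delta Z+\frac{2(\mathcal D+4)Z}\rho+2Z(\kappa^2-\kappa H)\tag{5.2}$$
is smooth. Hence $(\mathcal D+4)Z\equiv0$.

By (3.3), $\rho\,d\kappa=B(\nabla\rho,\cdot)$. Differentiate this identity and use the Codazzi equation. With $\mu=\mathcal D\kappa$, the result is
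$$(\mathcal D+2)B\equiv d\rho\otimes d\kappa+d\kappa\otimes d\rho-\mu g.\tag{5.3}$$
Taking the trace, and then the inner product with $2B$, gives
$$(\mathcal D+2)\operatorname{tr}B\equiv-2\mu,\qquad(\mathcal D+4)|B|^2\equiv-2\mu\operatorname{tr}B.$$
Therefore $0\equiv(\mathcal D+4)Z\equiv-2\mu\operatorname{tr}B$. Since $I$ is prime, either $\mu\equiv0$ or $\operatorname{tr}B\equiv0$. By the trace identity, $\mu\equiv0$ in both cases.

Thus $\mathcal D\kappa\in I$, so the lowest Taylor term of $\kappa-\kappa(0)$ is divisible by $|x|^2$. Remove that term by subtracting a multiple of $\rho$, and repeat. This proves $\kappa\equiv\kappa(0)$.

In particular $d\kappa=O(|X|)$, and (5.3) gives $B=O(|X|^2)$. Then $Z=O(|X|^4)$, and (5.2) shows that $\rho^{-4}Q_{\hat g}\to0$ at $0$. So $Q_g(0)=2c>0$. If $\kappa(0)$ were zero, we would have $A=O(|X|^2)$ and hence $Q_g(0)=0$. $\square$

### 5.3. Local symmetry

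Let $K$ be a skew-symmetric matrix with $K\nu(0)=0$. Write $KX=Y+u\nu$, with $Y$ tangent to $M$. Then $u=O(|X|^2)$.

Each hypersurface $e^{tK}M$ satisfies (5.1). Since $P\sigma$ is constant, the tangential part of this variation contributes nothing. So the normal variation $u\nu$ solves the linearized equation. With $v=\kappa u$, it has
$$\dot\sigma=-v/2,\qquad\dot g=-2vg-2uB.$$
Let $P'[h]$ be the derivative of $P$ with respect to the metric in the direction $h$. Conformal covariance gives $P'[-2vg]=4vP$. The linearized equation is therefore
$$Pv=8cv-4P'[uB]\sigma.\tag{5.4}$$

The expression $P'[h]\sigma$ is a sum of contractions of $\nabla^ih\otimes\nabla^j\sigma$ with smooth coefficients, where $j\ge1$ and $i+j\le4$. We have $\nabla^j\sigma=O(|X|^{-j})$. By Lemma 5.2, $\nabla^iB=O(|X|^{2-i})$ and $\kappa(0)\ne0$. Thus near $0$,
$$|\Delta_g^2v|\le C\sum_{l=0}^3|X|^{l-2}|\nabla^lv|.\tag{5.5}$$

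We claim that $u$ vanishes to infinite order at $0$. Since $\langle KX,X\rangle=0$, we have $Y\rho=\kappa\rho u$. So $Y$ preserves $I$, and $Y\kappa\in I$ by Lemma 5.2. Also
$$\mathcal Du=2u-A(\nabla\rho,Y)=2u-\rho\,Y\kappa-\kappa^2\rho u.$$
Hence $(\mathcal D-2+\kappa^2\rho)u\in I^2$.

Suppose $u$ has a nonzero lowest Taylor term $u_j$, of degree $j\ge2$. The last relation gives $u_j=|x|^4q$ for a polynomial $q$. On the other hand, (5.5) gives $\Delta^2u_j=0$ for the Euclidean Laplacian. For the Fischer inner product $\langle p_1,p_2\rangle=(p_1(\partial)p_2)(0)$, we get
$$\langle u_j,u_j\rangle=\langle q,\Delta^2u_j\rangle=0.$$
This contradiction proves the claim.

By (5.5) and Lemma 5.1, $u=0$ near $0$. This holds for a basis of the matrices $K$. So **$M$ is $SO(4)$-invariant near $0$**.

### 5.4. The profile curve

Let $\Gamma(t)=(r(t),z(t))$, $-\infty<t<T$, be the profile curve issuing from $0$. Here $r>0$ is the distance to the axis, and we parametrize so that $r'^2+z'^2=r^2$. Take $T\le\infty$ maximal such that the hypersurface of revolution generated by $\Gamma$ lies in $M$.

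That hypersurface has metric $r^2(dt^2+g_{\mathbb S^3})$. The curve $\Gamma$ is injective, since otherwise embeddedness of $M$ would make it periodic. Hence $2\pi^2\int r^4dt\le\operatorname{Vol}M$, that is, $c\int r^4dt\le4$.

On functions of $t$, the Paneitz operator of the cylinder is $\partial_t^4-4\partial_t^2$. So $p=\sigma'$ satisfies
$$p'''-4p'=cr^4.$$
Smoothness at $0$ gives $p\to1$ and $p',p''\to0$ as $t\to-\infty$. Integrating, we find
$$p''-4p=c\int_{-\infty}^tr^4-4\le0,\tag{5.6}$$
$$p''-2p'=c\int_{-\infty}^te^{2(\xi-t)}r(\xi)^4\,d\xi\ge\frac c6\,r^4.\tag{5.7}$$
The last inequality uses $r'\le r$.

Define angles $\alpha\in(-\frac\pi2,\frac\pi2)$ and $\beta$ by
$$(r,z)=e^\sigma(\cos\alpha,\sin\alpha),\qquad(r',z')=r\big(\cos(\alpha+\beta),\sin(\alpha+\beta)\big).$$
Then $p=\cos\alpha\cos\beta$, $\alpha'=\cos\alpha\sin\beta$ and $|\eta|=e^\sigma|\sin\beta|$. Set
$$\mathcal H=(2p-1)p''-p'^2+4p(1-p)-\tfrac c4r^4.$$
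Then $\mathcal H(-\infty)=0$, and
$$\mathcal H'=cr^4\Big(2p-1-\frac{r'}r\Big)=-cr^4\big(1-\cos(\alpha-\beta)\big)\le0.\tag{5.8}$$

**Step 1: $T=\infty$.** Suppose $T<\infty$. Since $t$ is hyperbolic arclength, $\Gamma$ has a limit $\Gamma(T)$ in the open half-plane. By continuity, the normal of $M$ at that point lies in the plane of $\Gamma$. So $M$ meets this plane transversally there, and $\Gamma$ is smooth up to $T$. Thus (5.6)–(5.8) hold at $T$.

Suppose first that $\eta=0$ at $\Gamma(T)$, so that $\sin\beta=0$ there. From
$$p'=-\cos\alpha\sin\beta\,(\sin\alpha\cos\beta+\beta')$$
we get $p'(T)=0$. By (5.7) and (5.6), $0<\frac c6r^4\le p''\le4p$ at $T$. Hence $\cos\beta=1$ and $p=\cos\alpha$. Differentiating once more,
$$p''=-\beta'(\sin\alpha+\beta')\cos\alpha\le\tfrac14p(1-p^2)\le\tfrac12p(1-p).$$
So $\mathcal H(T)\ge-p''+8p''-\frac32p''>0$. This contradicts (5.8).

Therefore $\kappa\ne0$ near the orbit of $\Gamma(T)$, and (5.4) gives $|\Delta_g^2v|\le C\sum_{l\le3}|\nabla^lv|$ there. Each $v$ vanishes on the hypersurface of revolution, so it vanishes to infinite order on this orbit. By Lemma 5.1, each $u$ vanishes near the orbit. So $M$ is $SO(4)$-invariant near the orbit, contrary to the maximality of $T$.

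**Step 2: $\Gamma$ is a semicircle.** Since $r^4$ is integrable and $|r'|\le r$, we have $r\to0$ as $t\to\infty$. By (5.6), $p''-4p\to-4p_\infty$ for some $p_\infty\in[0,1]$.

As $p$ is bounded, it is the convolution of $p''-4p$ with $-\frac14e^{-2|t|}$. So $p\to p_\infty$ and $p',p''\to0$. Hence
$$\mathcal H(+\infty)=4p_\infty(1-p_\infty)\ge0.$$
By (5.8), $\beta=\alpha$ modulo $2\pi$ everywhere. It follows that $(e^{-\sigma}\sin\alpha)'=0$. In other words, $z/(r^2+z^2)$ is constant, and the constant is nonzero because $\kappa(0)\ne0$.

Being defined for all $t$, the curve $\Gamma$ is a full semicircle. So $M$ contains a round sphere, and hence equals it. **This completes the proof of Theorem A.** $\square$

## 6. Fractional operators: proof of Theorem C

We show that the metric defined by the fractional Green function has nonpositive scalar curvature, and then apply Lemma 3.2.

Put $a=\frac n2-\gamma$ and $s=\frac n2+\gamma$. We work in the standard setting of [GZ, ChG], with $\mathrm{Ric}_{g_+}=-ng_+$, and recall what we need.

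Let $r$ be the geodesic defining function of a metric in $[g]$. For $f\in C^\infty(M)$ there is a unique solution of $\Delta_{g_+}U+asU=0$ with a differentiable expansion
$$U=r^a\big(f+hr^{2\gamma}+f_2r^2+o(r^2)\big),\qquad f_2=\frac1{4(1-\gamma)}\Big(-\Delta f+\frac{aR}{2(n-1)}f\Big).\tag{6.1}$$
One has $P_{2\gamma}f=d_\gamma h$, where $d_\gamma=4^\gamma\Gamma(\gamma)/\Gamma(-\gamma)<0$. The operator $P_{2\gamma}$ is conformally covariant and pseudodifferential, with principal symbol $|\xi|^{2\gamma}$. If $f>0$, the spectral assumption and the maximum principle give $U>0$.

The next estimate is closely related to positivity results for adapted metrics in [Le, CC, WZ]. Our proof needs no assumption on the Yamabe constant. It compares with a one-dimensional model, in the spirit of Kröger [Kr].

**Proposition 6.1.** *Under the assumptions of Theorem C, if $f>0$ and $P_{2\gamma}f\ge0$, then $|\nabla U|_{g_+}\le aU$.*

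*Proof.* Replacing $f$ by $f+\varepsilon P_{2\gamma}^{-1}1$ and letting $\varepsilon\downarrow0$, we may assume $h<0$. Let $\ell=\log U$ and $\psi=|\nabla\ell|$. By (6.1),
$$\psi=a+2\gamma(h/f)r^{2\gamma}+o(r^{2\gamma}).$$
So $\{\psi\ge a\}$ is a compact subset of $N$.

Put $q=(\psi-a)(s-\psi)$. Then $\Delta\ell=q-n\psi$. Where $\psi>0$, let $\psi_1$ be the derivative of $\psi$ in the direction $\nabla\ell/\psi$. We have
$$|\nabla^2\ell|^2\ge|\nabla\psi|^2+\tfrac1n(\Delta\ell-\psi_1)^2,\qquad \nabla\ell\cdot\nabla\Delta\ell=-2\psi^2\psi_1.$$
The Bochner formula gives
$$\psi\Delta\psi\ge\tfrac1n(n\psi+\psi_1-q)^2-2\psi^2\psi_1-n\psi^2.$$
Expanding the square and dropping $(\psi_1-q)^2/n$, we obtain
$$\Delta\psi\ge2(1-\psi)\psi_1-2q.\tag{6.2}$$

This excludes a maximum of $\psi$ larger than $s$. The strong maximum principle for $s-\psi$ excludes a maximum equal to $s$. So $\psi<s$.

Suppose $\psi>a$ somewhere. Let $\theta=1/\gamma>1$, and choose $\Phi$ on $(a,s)$ with $\Phi'(\psi)=\psi/(\theta q)$. Since $\Phi\to-\infty$ at $a$, the function $\Phi(\psi)-\ell$ attains a maximum on $\{\psi>a\}$. At that point $\psi_1=|\nabla\psi|=\theta q$, and
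$$\Delta\psi\le\frac{\Delta\ell-\Phi''|\nabla\psi|^2}{\Phi'}=-\theta nq+\theta^2(n-2\psi)q-\theta(\theta-1)\frac{q^2}\psi.$$
Combine this with (6.2) and divide by $(\theta-1)q>0$. The result is
$$2\le\theta(n-2\psi)<\theta(n-2a)=2,$$
a contradiction. $\square$

**Proof of Theorem C.** The kernel $G(x,y)$ of $P_{2\gamma}^{-1}$ is smooth off the diagonal. It is positive near the diagonal, where its leading term is $c_{n,\gamma}d_g(x,y)^{2\gamma-n}$. Since $G(\cdot,o)>0$, compactness gives $G(\cdot,y)>0$ for all $y$ near $o$.

Choose smooth functions $\phi_j\ge0$ of integral one whose supports shrink to $o$. For large $j$, the function $u_j=P_{2\gamma}^{-1}\phi_j$ is positive. Also $u_j\to G(\cdot,o)$ smoothly on compact subsets of $M\setminus\{o\}$.

Apply Proposition 6.1 with the representative $g_j=u_j^{2/a}g$ and $f=1$. It gives $r\partial_r\log U\le a$, so $U\le r^a$ near the boundary. Outside $\operatorname{supp}\phi_j$ we have $h=0$. There (6.1) forces $f_2\le0$, that is, $R_{g_j}\le0$.

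In the limit, $G(\cdot,o)^{2/a}g$ has nonpositive scalar curvature. This metric is a constant multiple of $\hat g$. By Lemma 3.2, $M$ is round. $\square$
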